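# The Ground State of Non-Abelian Anyons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ anyons in a harmonic trap, described by conformal Chern-Simons matter theory at level $k$. The energies of the chiral states are known to be fixed by quadratic Casimirs. We prove a bound on every state, for any gauge group and any representations, which shows that chiral states without derivatives are the exact ground states in their representations once $|k|$ exceeds a constant multiple of $n$. The previous criterion needed $k\sim n^2$ and applied to Abelian anyons. The linear scaling cannot be improved in general.

## 1 Introduction and Summary

Only a small part of the spectrum of three or more anyons is known in closed form. We will show that this part includes the ground state, provided that the total flux carried by the anyons is not too large.

Consider first $n$ Abelian anyons with exchange phase $e^{i\pi/k}$ and repulsive contact interactions, in a trap of unit frequency. They have an exact eigenstate [1] with energy

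$$\Delta=n+\frac{n(n-1)}{2k}\tag{1.1}$$

This is the ground state at $k=\infty$. As $k$ decreases, it is overtaken by a state in which the anyons orbit against their flux. Numerically, this happens at $1/k\approx0.71$ for $n=3$ and at $1/k\approx0.55$ for $n=4$ [2]. Larger systems were recently studied with neural networks [3]. A numerical comparison of semiclassical saddles places the crossing at $n/k\approx 2.96$ when $n$ is large [4].

Much less has been proven. The estimates of [5,6,7] determine ground state energies only up to constant factors, so they cannot identify the state. The best general criterion that we know comes from the bound of Chitra and Sen [8],

$$\Delta\ge n+\left|L+\frac{n(n-1)}{2k}\right|$$

where the integer $L$ is the orbital angular momentum. It shows that (1.1) is the ground state energy when $k\ge n(n-1)$.

### Non-Abelian Anyons

Doroud, Tong and Turner [9] extended (1.1) to anyons in representations $R_1,\ldots,R_n$ of a non-Abelian group. If the anyons combine into the irreducible representation $R$, the chiral states have energy $\Delta_R+L$, where $L\geq0$ counts derivatives and

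$$\Delta_R=n+\frac{C_2(R)-\sum_iC_2(R_i)}{2k}\tag{1.2}$$

Their fusion rules and dualities were studied in [10]. These states saturate the BPS bound $\Delta\ge\Delta_R+L$. That bound allows any state with $L<0$ to lie below them, and the question of level crossing was left open in [9].

Our result is a BPS bound that works for both signs of $L$. Let $\Omega_{ij}=t^\alpha_it^\alpha_j$ be the product of the generators acting on anyons $i$ and $j$, normalised as in [9]. We measure the flux per pair and the total flux by

$$\gamma=\max_{i\neq j}\frac{\|\Omega_{ij}\|}{|k|}\ ,\qquad \beta=n\gamma$$

We will prove that **if $\beta\le1/200$, every state in the representation $R$ with orbital angular momentum $L$ obeys**

$$\boxed{\ \Delta\ \ge\ \Delta_R+(1-130\beta)\,|L|\ }\tag{1.3}$$

The constants do not depend on $n$, the group, the representations or the sign of $k$. Whenever $R$ can be built without derivatives, its ground state energy is therefore exactly $\Delta_R$. In particular, (1.1) is the ground state energy for $k\ge200n$. We also show that it is not the ground state energy for $1<k\le n/500$. The constants are crude, but they establish that the first level crossing occurs at $k$ of order $n$.

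The difficulty is that the interactions shift the energy by an amount of order $\beta n$, while we need energy differences to an accuracy better than one. We handle this by splitting $L$ into commuting integers, one for each anyon. A negative integer costs energy unless it is generated by passing the other anyons. The contributions from different anyons turn out to be nearly orthogonal, and this removes the factor of $n$.

Section 2 reviews the quantum mechanics and its chiral states. In Section 3 we give examples, prove (1.3) and discuss level crossing. Section 4 treats fermions and describes a case that remains open.

## 2 Anyons in a Harmonic Trap

By the state-operator map [11], energies in the trap are scaling dimensions. We work with the $n$-body quantum mechanics in holomorphic gauge [12]. We reverse the orientation used in [9], so that chiral wavefunctions are holomorphic.

Fix $R$, and let $V$ be the part of $R_1\otimes\cdots\otimes R_n$ that transforms in $R$. The wavefunction $\psi(z_1,\ldots,z_n)$ takes values in $V$. With $z_{ij}=z_i-z_j$, the covariant derivatives are those of the flat Knizhnik-Zamolodchikov connection,

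$$D_j=\partial_j+\frac1k\sum_{i\ne j}\frac{\Omega_{ij}}{z_{ji}}\ ,\qquad \bar D_j=\bar\partial_j\tag{2.1}$$

The norm is $\|\psi\|^2=\int\psi^\dagger h\psi$, where $h(z)$ is a positive matrix for which this connection is unitary. Such an $h$ is needed to define the Hilbert space, and we assume throughout that it exists.

For unit charges under $U(1)$, we have $h=\prod_{i<j}|z_{ij}|^{2/k}$. For a simple group, the connection is unitary on genus zero conformal blocks when $|k|$ is a positive integer level plus the dual Coxeter number [13]. This supplies $h$ whenever the fusion rules agree with the tensor product. For $n$ fundamentals of $SU(N)$, any integer $|k|\ge n+N$ will do.

At the fixed point studied in [9], the energy is

$$\langle\psi,H\psi\rangle=\sum_j\left(2\|\bar\partial_j\psi\|^2+\tfrac12\|z_j\psi\|^2\right)\tag{2.2}$$

We admit every normalisable $\psi$ for which this is finite, with $\bar\partial_j$ taken in the sense of distributions on the whole $z_j$-plane. This forbids poles at collisions and selects the fixed point behaviour $|z_{ij}|^{\Omega_{ij}/k}$. We impose no exchange symmetry, so our lower bounds also hold for identical bosons or fermions. They hold for ordinary hard-core Abelian anyons too, since the hard-core condition can only shrink the space of admissible states.

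### 2.1 Chiral States

The orbital angular momentum $L=\sum_j(z_j\partial_j-\bar z_j\bar\partial_j)$ is a conserved integer. Since $\frac1k\sum_{i<j}\Omega_{ij}=\Delta_R-n$ on $V$, the covariant angular momentum is

$$\sum_j(z_jD_j-\bar z_j\bar D_j)=L+\Delta_R-n\tag{2.3}$$

Completing the square in (2.2) gives

$$H=\Delta_R+L+2\tau\ ,\qquad \tau=\sum_jb_j^\dagger b_j\ ,\qquad b_j=\bar\partial_j+\tfrac12z_j\tag{2.4}$$

The BPS bound is the statement $\tau\ge0$. If $\tau\psi=0$, then $\psi\, e^{|z|^2/2}$ is holomorphic and has no poles, so it is entire by Hartogs' theorem. Here $|z|^2=\sum|z_j|^2$. If also $L=0$, it is constant:

$$\psi=v\,e^{-|z|^2/2}\ ,\qquad v\in V\tag{2.5}$$

These states correspond to the operators $\Phi^\dagger_{a_1}\cdots\Phi^\dagger_{a_n}$ without derivatives. For identical particles, $v$ must have the appropriate exchange symmetry.

We should check that (2.5) is normalisable when $\beta<1$. For $|z|\le1$, label the anyons by increasing real part and move them along $z_j\to z_j+jt$ with $0\le t\le1$. Each $|z_{ij}|$ increases, its phase turns by at most $\pi/2$, and the endpoint lies in a compact set free of collisions. Parallel transport with (2.1) along this path gives

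$$v^\dagger hv\le C\prod_{i<j}|z_{ij}|^{-2\gamma}$$

This is locally integrable, by Hölder's inequality applied to one anyon at a time. Since $h$ is homogeneous under scaling, the Gaussian takes care of large $|z|$.

## 3 The Bosonic Theory

### 3.1 The Spectrum

From now on we assume $\beta\le1/200$, except in Section 3.4. We will show that every normalised state with $L=-\ell<0$ satisfies

$$\langle\tau\rangle\ge(1-65\beta)\,\ell\tag{3.1}$$

Together with (2.4) and $\tau\geq0$, this gives (1.3). It also shows that $\Delta=\Delta_R$ requires $L=0$ and $\tau\psi=0$. So when states of the form (2.5) exist, they are all of the ground states in the representation $R$.

In that case we can also excite the centre of mass, multiplying (2.5) by $(\sum\bar z_j)^\ell$ at an energy cost $\ell$. The lowest energy with $L=-\ell$ therefore lies between $\Delta_R+(1-130\beta)\ell$ and $\Delta_R+\ell$. We first look at some examples and then turn to the proof.

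#### Examples

For $U(1)_k$ with unit charges, $\gamma=1/|k|$. The ground state is $\Phi^{\dagger\,n}$, with energy (1.1), whenever $|k|\ge200n$. This covers both the repulsive and the attractive fixed points.

For distinguishable anyons, every $R$ can be built without derivatives. The ground state energy of the whole system is then the minimum of (1.2) over $R\subset R_1\otimes\cdots\otimes R_n$.

Next take $SU(N)_k$ with $N_f$ fundamental scalars. Here $\gamma=(N+1)/(N|k|)$, so $|k|\ge300n$ is sufficient. The representations that need no derivatives are those whose Young diagrams have at most $N_f$ rows, and (1.2) is the ground state energy in each of them.

When $k<0$, the smallest $\Delta_R$ belongs to the symmetric representation. For any $N_f$, the ground state of the whole system then has

$$\Delta=n+\frac{n(n-1)}{2k}\,\frac{N-1}{N}$$

When $k>0$ and $N_f\ge N$, it belongs to the $r^{\rm th}$ antisymmetric representation, with $r=n \bmod N$. The ground state then has

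$$\Delta=n-\frac{N+1}{2Nk}\Big[n(N-1)-r(N-r)\Big]$$

For $n=N$, this is the baryon of [9].

### 3.2 Nested Circles

In [9], the Casimir formula was derived by placing the anyons on concentric circles. We apply the same picture to arbitrary states. Fourier analysis on circles that enclose flux is also a standard tool for magnetic Hardy inequalities [14].

Write $z_j=r_je^{i\vartheta_j}$. Each ordering of the radii defines a chamber, which is the product of a convex set and a torus $T^n$.

The holonomy for taking one anyon around another is unitary, with eigenphases at most $2\pi\gamma$ in magnitude. The holonomy around the circle $\vartheta_j$ is a product of fewer than $n$ of these. The largest eigenphase is subadditive under products, so this holonomy is $e^{-2\pi i\Theta_j}$ for a unique Hermitian matrix with

$$\|\Theta_j\|\le\beta$$

The $\Theta_j$ commute. Each chamber therefore has an orthonormal frame in which the connection is $d+i\sum_j\Theta_j\,d\vartheta_j$, with constant $\Theta_j$. In this frame we define $m_j=-i\partial/\partial\vartheta_j$. These are commuting self-adjoint operators with integer eigenvalues.

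When the radii are widely separated, the connection (2.1) along $\vartheta_j$ tends to $\frac1k\sum_{r_i<r_j}\Omega_{ij}$. The holonomies and their small logarithms converge as well. The spectrum of $\sum\Theta_j$ is constant in the chamber, so $\sum\Theta_j=\Delta_R-n$. Comparing with (2.3), we find

$$L=\sum_jm_j\tag{3.2}$$

#### Passing Another Anyon

Single out anyon $j$ and fix the radii $\rho_i$ of the others, which we may take distinct and non-zero. We regard $\psi$ as a function of $s=r_j$ with values in $L^2(T^n;V)$, and abbreviate $m=m_j$ and $\Theta=\Theta_j$. Between consecutive radii,

$$\psi'=\left(\frac{m+\Theta}{s}-s\right)\psi+g\ ,\qquad g=2e^{-i\vartheta_j}b_j\psi\tag{3.3}$$

At $s=\rho_i$ we change chamber. The two frames are related by a unitary matrix $u_i$, defined for $\vartheta_j\ne\vartheta_i$, and

$$\psi(\rho_i^+)=u_i\,\psi(\rho_i^-)\tag{3.4}$$

This is where the absence of poles enters. Near a collision, the holomorphic gauge wavefunction and its $\bar\partial_j$ derivative are square integrable with weight $|z_{ij}|^{2\gamma}$. The wavefunction is therefore locally in $W^{1,3/2}$, and its restrictions to circles are continuous in $L^3$. The change to an orthonormal frame is $O(|z_{ij}|^{-\gamma})$ and is continuous in $L^6$ from either side. Both limits in (3.4) thus exist in $L^2$, and they match.

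We need two properties of $u_i$. Both follow from the flatness condition

$$\frac{\partial u_i}{\partial\vartheta_l}=i\left(u_i\Theta_l^{-}-\Theta_l^{+}u_i\right)$$

where $\pm$ labels the two chambers.

First, rotating an anyon $l\ne i,j$ avoids the collision. So $u_i$ intertwines the corresponding holonomies, and hence their small logarithms. The same is true of rotating $i$ and $j$ together. It follows that $u_i$ depends only on $\varphi=\vartheta_j-\vartheta_i\in(0,2\pi)$.

Second, the two holonomies of anyon $j$ differ by a single loop around anyon $i$, so they are within $2\pi\gamma$ of each other. Both are within $2\pi\beta$ of the identity, where the power series for the logarithm has Lipschitz constant $(1-2\pi\beta)^{-1}$. This gives $\|du_i/d\varphi\|\le\gamma/(1-2\pi\beta)$. Writing $\bar u_i$ for the average of $u_i$ over $\varphi$, we have

$$u_i=\bar u_i+v_i\ ,\qquad\|\bar u_i\|\le1\ ,\qquad\|v_i\|\le\eta\equiv3.25\,\gamma$$

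Let $q_l$ be the projector onto $m_l\ne0$. Since $v_i$ depends only on $\varphi$ and has zero average,

$$[q_l,v_i]=0\quad(l\ne i,j)\ ,\qquad(1-q_i)\,v_i\,(1-q_i)=0\tag{3.5}$$

### 3.3 Deriving the Bound

Write $m_\pm=\max(\pm m,0)$ and $\sigma(s)=\max(s,s^2)$. For $a=0,1$ we use the seminorms

$$\|\chi\|_a^2=\int_0^\infty\langle\chi,m_-\chi\rangle\,s^a\,ds$$

Our aim is to bound $\|\psi\|_1$. We will also need

$$A=\int\|\psi\|^2s\,ds\ ,\quad B=\int\|g\|^2s\,ds\ ,\quad P=\int\langle\psi,m_+\psi\rangle\,s\,ds\ ,\quad Q=\|\psi\|_0^2$$

and, for $l\neq j$,

$$T=\sup_s\sigma\|\psi\|^2\ ,\qquad T_l=\sup_s\sigma\|q_l\psi\|^2\ ,\qquad S=T+\sum_{l\ne j}T_l$$

All of these depend on the radii $\rho_i$. We check at the end that they may be taken finite.

#### The Negative Modes

Let $\Pi$ project onto $m<0$. Let $\mathcal G(s,t)$ be the outward propagator for (3.3) with $g=0$, with a factor of $\bar u_i$ inserted at each radius. It commutes with every $m_l$. On the mode $m=-\nu$, its norm is at most

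$$\kappa(s,t)=(t/s)^{\mu}\,e^{-(s^2-t^2)/2}\ ,\qquad\mu=\nu-\beta$$

Inside the innermost radius $\Theta=0$, and the homogeneous solution $s^{-\nu}e^{-s^2/2}$ is not normalisable. Equations (3.3) and (3.4) therefore give $\Pi\psi=y+w$, where

$$y(s)=\int_0^s\mathcal G(s,t)\,\Pi g(t)\,dt\ ,\qquad w(s)=\sum_{\rho_i<s}\mathcal G(s,\rho_i^+)\,\Pi\,v_i\,\psi(\rho_i^-)\tag{3.6}$$

The norm of the mode $y_\nu(s)$ is bounded by the solution of $Y'+sY+\mu Y/s=\|g_\nu\|$ with $Y(0)=0$. Square this equation and integrate against $s\,ds$, using $\int YY'\,ds\ge0$. Discarding either $(Y'+sY-\mu Y/s)^2$ or $(Y'+sY)^2$ gives

$$\int\|g_\nu\|^2s\,ds\ge4\mu\int Y^2s\,ds\ ,\qquad\int\|g_\nu\|^2s\,ds\ge\int\left(2\mu s+\frac{\mu^2}{s}\right)Y^2ds$$

The last bracket is at least $(2\mu)^{3/2}$. Summing over $\nu\geq1$, we obtain

$$\|y\|_1^2\le\frac{B}{4(1-\beta)}\ ,\qquad\|y\|_0^2\le0.36\,B\tag{3.7}$$

If $w$ were absent, the first inequality would already prove (3.1).

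#### Adding the Sources

With $c=(1-2\beta)^{-1}$, we have

$$\nu\int_t^\infty\kappa^2\,ds\le c\,t\ ,\qquad\nu\int_t^\infty\kappa^2\,s\,ds\le c\,\sigma(t)\tag{3.8}$$

These follow by dropping the exponential, except for the second when $\nu=1$. There we use $s(t/s)^{2\mu}\le t$ and $s^2-t^2\ge(s-t)^2$.

We can thus write $w=\sum_i\mathcal T_iv_i\psi_i$, where $\psi_i=\psi(\rho_i^-)$. The map $\mathcal T_i$ commutes with every $q_l$ and obeys $\|\mathcal T_i\xi\|_a^2\le c\,\sigma(\rho_i)\|\xi\|^2$. The triangle inequality would now lose a factor of $n$ in $\|w\|_a^2$. Instead we use (3.5) to split

$$w=\sum_i\mathcal T_i(1-q_i)v_iq_i\psi_i+\sum_ix_i\ ,\qquad x_i=\mathcal T_iq_iv_i\psi_i$$

This is the familiar splitting into annihilation and creation terms from the theory of the Bose gas.

The first sum has norm at most $\sqrt c\,\eta\sum_i\sqrt{T_i}\le\eta\sqrt{cnS}$. In the second, $x_i=q_ix_i$ and $\|x_i\|_a^2\le c\eta^2T$. For $l\ne i$, the projector $q_l$ passes through to $\psi_i$, so that $\|q_lx_i\|_a^2\le c\eta^2T_l$. The cross terms are then

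$$|\langle x_i,x_l\rangle_a|=|\langle q_lx_i,q_ix_l\rangle_a|\le c\eta^2\sqrt{T_iT_l}$$

Hence $\|\sum x_i\|_a^2\le c\eta^2nS$. Adding the two sums gives

$$\|w\|_a^2\le W\equiv\frac{43\beta^2}{n}\,S\ ,\qquad a=0,1\tag{3.9}$$

#### The Wavefunction on a Circle

It remains to bound $S$. Let $\chi$ be $\psi$ or $q_l\psi$. It obeys (3.3), with source $g$ or $q_lg$, whose norm is at most $\|g\|$. Set $F=\|\chi\|^2$. Between the radii, working mode by mode, we find

$$(s^2F)'\le2(1+\beta)\,sF+2s\langle\chi,m_+\chi\rangle+\tfrac12s\|g\|^2$$

where we used $2s^2\|\chi\|\|g\|\le2s^3F+\frac12s\|g\|^2$. Similarly,

$$-(sF)'\le(2s^2-1+2\beta)F+2\langle\chi,m_-\chi\rangle+sF+s\|g\|^2\tag{3.10}$$

For $s\le1$, the first bracket in (3.10) is at most $(1+2\beta)s$. Integrate the first inequality outward from $0$, and the second inward from $s=1$. The result is

$$\sup_s\sigma F\le4(1+\beta)\int F\,s\,ds+2P+2Q+\tfrac32B+2X\tag{3.11}$$

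where $X=\sum_i\sigma(\rho_i)\,|F(\rho_i^+)-F(\rho_i^-)|$ accounts for the jumps.

For $\chi=\psi$ there are no jumps, because $u_i$ is unitary. For $\chi=q_l\psi$, the only jump is at $\rho_l$. Since $\|[q_l,u_l]\|\le\eta$, it gives $X\le2\eta\sqrt{TT_l}$. Summed over $l$, the terms $2X$ contribute at most $2\eta\sqrt n\,S\le6.5\beta S$. Adding the $n$ inequalities (3.11), we get

$$(1-6.5\beta)\,S\le4.02\,(A+A')+n\left(2P+2Q+\tfrac32B\right)$$

where $A'=\sum_{l\ne j}\int\|q_l\psi\|^2s\,ds$.

From (3.7) and (3.9) we also have $Q\le0.72B+2W$. Substituting this and moving $W$ to the left-hand side, with $\beta\le1/200$, gives

$$W\le\beta^2\left[\frac{180}{n}(A+A')+90P+132B\right]\tag{3.12}$$

#### Summing Over the Anyons

Now integrate over the radii $\rho_i$ and sum over $j$. For a normalised state, define

$$M_\pm=\sum_j\big\langle(m_j)_\pm\big\rangle$$

Under this operation, $\|\psi\|_1^2$ becomes $M_-$, while $P$ becomes $M_+$ and $B$ becomes $4\langle\tau\rangle$. The term $(A+A')/n$ becomes at most $1+M_++M_-$, because $q_l\le|m_l|$. The triangle inequality applied to $\Pi\psi=y+w$ then gives

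$$\sqrt{M_-}\le\sqrt{\frac{\langle\tau\rangle}{1-\beta}}+\beta\sqrt{180(1+M_++M_-)+90M_++528\langle\tau\rangle}$$

Every explicit factor of $n$ has disappeared.

By (3.2), a state with $L=-\ell\le-1$ has $M_-=M_++\ell$. In particular $M_-\ge\ell$ and $1+M_+\le M_-$. If $\langle\tau\rangle\ge M_-$, then (3.1) is immediate. Otherwise, the last square root is at most $\sqrt{978M_-}<32\sqrt{M_-}$, and

$$\langle\tau\rangle\ge(1-\beta)(1-32\beta)^2M_-\ge(1-65\beta)\,\ell$$

Finally, we justify our assumption of finiteness. A smooth cutoff in $|z|$ preserves $L$ and changes $\langle\tau\rangle$ by an arbitrarily small amount, so we may assume that $\psi$ has bounded support. Fix the angles of the other anyons as well as their radii. Then $T_0=\sup_ss\|\psi\|^2$ is finite, because $\psi(s)$ is piecewise continuous and $\psi$ is in $W^{1,2}$ near $z_j=0$.

The triangle inequality in (3.6), with the first bound in (3.8), gives $Q\le0.72B+22\beta^2T_0$. Integrating (3.10) inward from the edge of the support gives $T_0\le2Q+C(A+B)$, where $C$ depends only on the support. So $T_0$ and $Q$ are bounded by a multiple of $A+B$. After integrating over the other anyons, $S$, $Q$ and $M_-$ are finite, and hence so is $M_+=M_--\ell$. This establishes (3.1).

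### 3.4 Level Crossing

We now ask how far the result could be improved, using identical Abelian anyons with $k>1$.

First, a correction of order $\beta$ is needed in (1.3). Take $\psi=\sum_{i<j}\bar z_{ij}^2\,e^{-|z|^2/2}$, which has $L=-2$. Expanding $h$ to first order in $1/k$ and doing the Gaussian integrals gives

$$\langle H\rangle=\Delta_R+2\left(1-\frac{n}{2k}\right)+O(1/k^2)$$

at fixed $n$. The number $130$ therefore cannot be replaced by anything smaller than $1/2$.

Second, the chiral state must cease to be the ground state when $n/k$ is large. We use a standard trial state, in which the anyons are divided into small groups (compare [6]). Let $M=\lceil\sqrt{3n/k}\,\rceil$, and arrange $M^2$ touching discs of radius $a$ in a square centred on the origin. Distribute the anyons evenly, so that each shares its disc with at most $k/3$ others.

Give an anyon in the disc centred at $z_0$ the wavefunction $\chi=1-|z-z_0|^2/a^2$, vanishing outside the disc. Multiply by $z_{ij}^{-1/k}$ for each pair in different discs, which is single valued on this support and cancels the corresponding factor in $h$. Symmetrising adds terms with disjoint supports and does not change the energy.

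Set $a=1$ and $z_0=0$ for the moment, and fix all anyons but one. Its kinetic energy is $2\int|\bar\partial\chi|^2\zeta\big/\int\chi^2\zeta$, where $\zeta=\prod_l|z-z_l|^{2/k}\le4^{1/3}$ is a product over its neighbours. Without the weight $\zeta$, this ratio is $3$.

By Newton's theorem, the average of $\log|z-z_l|^2$ with weight $\chi^2$ is at least that of $\log|z|^2$, which is $-11/6$. Jensen's inequality then gives $\int\chi^2\zeta\ge e^{-11/18}\int\chi^2$. Restoring $a$, the kinetic energy per anyon is below $9/a^2$, while the potential energy per anyon is at most $M^2a^2$. Optimising over $a$, the ground state has

$$\Delta\le6n\left\lceil\sqrt{3n/k}\,\right\rceil$$

This lies below (1.1) whenever $n/k\ge500$.

Let $k_\star(n)\geq1$ be the smallest level above which $\Phi^{\dagger\,n}$ is always the ground state. We have shown that

$$\frac{n}{500}\le k_\star(n)\le200\,n$$

In the symmetric representation of $SU(N)$, the matrices $\Omega_{ij}$ are all equal to $(N-1)/N$. That sector is an Abelian problem at level $Nk/(N-1)$, so the linear scaling is optimal there too.

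## 4 The Fermionic Theory

The fermionic Hamiltonian of [9] differs from the bosonic one by exchanging holomorphic and anti-holomorphic derivatives. After a reflection of the plane, it is (2.2) with $k\to-k$, acting on antisymmetric wavefunctions. Our proof made no use of exchange symmetry or of the sign of $k$. So (1.3) holds, now with

$$\Delta_R=n-\frac{C_2(R)-\sum_iC_2(R_i)}{2k}$$

For example, take a single fundamental fermion of $SU(N)$, with $n\le N$ and $|k|\ge300n$. The operator $\Psi^{\dagger\,n}$ gives the ground state in the antisymmetric representation, with

$$\Delta=n+\frac{n(n-1)(N+1)}{2Nk}$$

For $k<0$ this representation has the smallest $\Delta_R$, so we have found the ground state of the whole system.

### 4.1 A Comment on Other Representations

For identical particles, some representations cannot be built without derivatives. The bound (1.3) still holds in them, but the value $\Delta_R$ is not attained and we have not determined their lowest energy.

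This matters only when such a representation has the smallest $\Delta_R$. The main example is $SU(N)$ with $k>0$ and $N_f<N$ fundamental scalars. There we know the exact ground state in every representation with at most $N_f$ rows, but we have not shown that the remaining representations lie higher. Doing so would require a bound that also counts radial excitations.
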